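\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\ct}{Cot}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\pp}{\mathfrak{p}}

\title{Bohr's absolute convergence problem for almost surely holomorphic Dirichlet series in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carando, Defant and Sevilla-Peris proved that a Dirichlet series in the Hardy space $\mathcal H_p(X)$, $1\le p\le\infty$, converges absolutely for $\re s>1-1/\ct(X)$, where $\ct(X)$ is the optimal cotype of the Banach space $X$. By a theorem going back to Helson, almost all vertical limits of such a series extend holomorphically to $\re s>0$. We show that this property alone gives the same optimal conclusion. No integrability or growth condition is needed, and a set of vertical limits of positive measure suffices. The result cannot be obtained by translating the series into a Hardy space. It follows from a local inequality, in which the supremum of a Dirichlet polynomial over the imaginary axis is replaced by its maximum over a typical interval of bounded length. We also determine, for every $X$, the set of monomial convergence of a corresponding class of power series.
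\end{abstract}

\section{The main result and its background}

Let $X\neq\{0\}$ be a complex Banach space and $D=\sum_n a_nn^{-s}$ a Dirichlet series with coefficients in $X$. Bohr's absolute convergence problem asks how large the abscissa of absolute convergence $\sigma_a(D)$ can be if $D$ is well behaved on the half plane $[\re>0]$. Originally this meant that $D$ belongs to $\mathcal H_\infty(X)$, that is, converges there to a bounded function. For scalar series the answer $1/2$ is due to Bohr \cite{Bo} and to Bohnenblust and Hille \cite{BH}.

The general answer involves cotype. Write $dw$ or $\Pb$ for the Haar probability measure on a finite or countable power of the circle $\T$. The space $X$ has cotype $q$, $2\le q<\infty$, if
\[
\Big(\sum_j\|x_j\|^q\Big)^{1/q}\le C\int\Big\|\sum_jx_jw_j\Big\|\,dw
\]
for some $C$ and all finite sequences $(x_j)$ in $X$. The infimum of these $q$ is denoted by $\ct(X)$, with $\inf\emptyset=\infty$.

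Let $\pp=(\pp_j)$ be the sequence of primes. Bohr's transform identifies $D$ with the power series $\sum_\alpha c_\alpha w^\alpha$, where $c_\alpha=a_{\pp^\alpha}$. For $1\le p<\infty$, the power series that are Fourier series of functions in $L_p(\T^\infty,X)$ form the space $H_p(\T^\infty,X)$, and the corresponding Dirichlet series form $\mathcal H_p(X)$. The main theorem of Carando, Defant and Sevilla-Peris \cite{CDS} is
\begin{equation}\label{known}
S_p(X):=\sup_{D\in\mathcal H_p(X)}\sigma_a(D)=1-\frac1{\ct(X)},\qquad 1\le p\le\infty .
\end{equation}
The case $p=\infty$ comes from \cite{DGMP}, and the scalar case with $p<\infty$ from Bayart \cite{Ba}. Later work refined \eqref{known} within the Hardy spaces. Weighted $\ell_q$-estimates for the coefficients were obtained in \cite{CDS2,CMS}, and the scalar theory for $0<p<1$ was developed in \cite{BBSS}.

Our aim is to remove the Hardy space from the hypothesis. A point $\chi\in\T^\infty$ defines a completely multiplicative function by $\chi(\pp^\alpha)=\chi^\alpha$, and hence a \emph{vertical limit}
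\[
D^\chi=\sum_na_n\chi(n)n^{-s}.
\]
For a somewhere convergent $D$, let $\sigma_0(D)$ be the infimum of all real $\sigma$ for which
\[
\big\{\chi\in\T^\infty\ \big|\ D^\chi\text{ extends holomorphically to }[\re>\sigma]\big\}
\]
is not a null set. Then
\begin{equation}\label{helson}
\sigma_0(D)\le0\qquad\text{for every }D\in\mathcal H_1(X).
\end{equation}
For scalar series this is due to Helson \cite{He1} in $\mathcal H_2$ and to Bayart \cite{Ba} in $\mathcal H_1$. The standard argument, which works for every $X$, is recalled in Section~\ref{proofs}. Accordingly we put
\[
S_0(X):=\sup\big\{\sigma_a(D)\ \big|\ \sigma_0(D)\le0\big\}.
\]
Since the extensions may grow arbitrarily fast, even the finiteness of $S_0(\mathbb C)$ requires proof. Here is our main result.

\begin{theorem}\label{main}
For every Banach space $X$,
\[
S_0(X)=1-\frac1{\ct(X)}.
\]
In particular, if $D$ converges somewhere and $D^\chi$ extends holomorphically to $[\re>0]$ for all $\chi$ in a set of positive measure, then $D$ converges absolutely on $[\re>1-1/\ct(X)]$.
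\end{theorem}

To our knowledge this is new also for $X=\mathbb C$. There it says that, whatever the coefficients, almost no $D^\chi$ extends holomorphically to a half plane larger than $[\re>\sigma_a(D)-1/2]$.

For finite $p\ge1$, the spaces $\mathcal H_p(X)$ are carried into each other by arbitrarily small translations \cite[Theorem 2.6]{DPS}. The class in Theorem~\ref{main} is much larger. For example, the Dirichlet series of $\exp\zeta(s+1/2)$ has $\sigma_0=0$, but no translate of it by less than $1/2$ lies in $\mathcal H_1$, or even has bounded coefficients (Remark~\ref{examples}).

We deduce Theorem~\ref{main} from an inequality for Dirichlet polynomials.

\begin{theorem}\label{local}
Let $\sigma>1-1/\ct(X)$, $\varepsilon>0$ and $0<\eta<1$. There are $C,T>0$ with the following property. For every $N$ and every Dirichlet polynomial $D=\sum_{n\le N}a_nn^{-s}$ in $X$, the inequality
\begin{equation}\label{localineq}
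\sum_{n\le N}\frac{\|a_n\|}{n^\sigma}\le CN^\varepsilon\max_{0\le t\le T}\|D^\chi(it)\|
\end{equation}
holds for all $\chi$ in a set of measure at least $1-\eta$.
\end{theorem}

The point is that $T$ and $\eta$ do not depend on $N$. For $D\ne0$, doubling $C$ makes \eqref{localineq} valid on an open set of measure at least $1-\eta$. Since the curve $\tau\mapsto\pp^{-i\tau}$ is equidistributed in $\T^\infty$, it follows that, with new constants $C$ and $T$,
\[
\sum_{n\le N}\|a_n\|\le CN^{1-\frac1{\ct(X)}+\varepsilon}\max_{\tau\le t\le\tau+T}\Big\|\sum_{n\le N}a_nn^{-it}\Big\|
\]
for all $\tau$ in a set of lower density at least $1-\eta$. With the supremum over all real $t$ on the right, this is the finite form of the upper bound for $p=\infty$ in \eqref{known}.

Bohr's problem also has a formulation for power series, and there our method gives an exact answer. For a class $\mathcal F$ of formal power series in $X$, put
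\[
\mon\mathcal F=\Big\{z\in B_{c_0}\ \Big|\ \sum_\alpha\|c_\alpha z^\alpha\|<\infty\text{ for all }\sum_\alpha c_\alpha w^\alpha\in\mathcal F\Big\},
\]
where $B_{c_0}$ is the open unit ball of $c_0$. It is known from \cite{CDS2,CMS} that $\mon H_p(\T^\infty,X)=\ell_{q'}\cap B_{c_0}$ for $1\le p<\infty$, provided that $X$ has cotype $q=\ct(X)$. Here $q'$ is the conjugate exponent.

Given a formal power series $f$, let $f_{m,N}$ be the sum of its terms of degree $m$ in $w_1,\dots,w_N$. We say that $f\in H_0(\T^\infty,X)$ if for each $0<r<1$ the polynomials $r^mf_{m,N}$ are bounded in probability, that is,
\[
\lim_{a\to\infty}\ \sup_{m,N}\ \Pb\big(r^m\|f_{m,N}\|>a\big)=0.
\]
This class contains the Hardy spaces and the Nevanlinna class (Remark~\ref{nevanlinna}). For a scalar sequence $z$, let $\lambda(z)\in[0,\infty]$ be the best constant such that
\begin{equation}\label{lambda}
\sum_j|z_j|\,\|x_j\|\le\lambda(z)\int\Big\|\sum_jx_jw_j\Big\|\,dw
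\end{equation}
for all finitely supported $(x_j)$ in $X$, and put $\Lambda(X)=\{z\mid\lambda(z)<\infty\}$. We have $\|z\|_2\le\lambda(z)\le\|z\|_1$. By H\"older's inequality, $\ell_{q'}\subset\Lambda(X)$ if $X$ has cotype $q$.

\begin{theorem}\label{monomial}
For every Banach space $X$,
\[
\mon H_0(\T^\infty,X)=\Lambda(X)\cap B_{c_0}.
\]
\end{theorem}

All three theorems are proved in Section~\ref{proofs}. For the Banach space theory that we use, see \cite{DJT}.

\section{Auxiliary inequalities}

A polynomial is a finite sum $f=\sum_\alpha c_\alpha w^\alpha$, with coefficients in $X$ unless stated otherwise. We write
\[
M(f,z)=\sum_\alpha\|c_\alpha\|\,|z^\alpha|,\qquad \|f\|_p=\Big(\int\|f(w)\|^p\,dw\Big)^{1/p}.
\]
For $0<p\le1$ and a finite or countable family $z$ of scalars, let $B_p(z)\in[1,\infty]$ be the best constant such that $M(f,z)\le B_p(z)\|f\|_p$ for all polynomials $f$.

The main task of this section is to control $B_p(z)$ as $p\to0$. We shall take $p$ comparable to the reciprocal of the degree, a scale familiar from the distributional inequalities for polynomials on convex bodies \cite{CW,NSV}.

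\begin{proposition}\label{tool}
For each $z\in\Lambda(X)\cap B_{c_0}$ there is $K\ge1$ such that
\begin{equation}\label{growth}
B_{1/\nu}(z)\le K^\nu\qquad\text{for all }\nu\in\N.
\end{equation}
Moreover, for every polynomial $f$ of degree at most $m$, every $\nu\in\N$ and every $0<\theta<1$,
\begin{equation}\label{ball}
\Pb\Big(\|f\|\ge(\theta/K)^\nu M(f,z)\Big)\ge(1-\theta)^2\,2^{-m/\nu}.
\end{equation}
\end{proposition}

For $X=\mathbb C$, estimate \eqref{growth} follows from the extension of Helson's inequality \cite{He2} in \cite[Lemma 3]{BBSSZ}. For general $X$ we pass from $L_{1/\nu}$ to $L_1$ by replacing each variable with $\nu$ new ones. We need three lemmas. The first is a vector-valued form of the inequalities of Carleman \cite{Ca} and Burbea \cite{Bu}; outer functions are used for a similar purpose in \cite{CDS2}. Inequality \eqref{average} is a variant of \cite[Lemma 2.4]{CDS} for small exponents, and \eqref{double} is a case of Weissler's hypercontractivity \cite{We}.

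\begin{lemma}\label{carleman}
For every polynomial $f$ and every $\nu\in\N$,
\begin{equation}\label{average}
\int\!\cdots\!\int\Big\|f\Big(\frac{w^{(1)}+\dots+w^{(\nu)}}{2\nu}\Big)\Big\|\,dw^{(1)}\cdots dw^{(\nu)}\le\|f\|_{1/\nu}.
\end{equation}
If $f$ has degree at most $m$, then for all $p>0$,
\begin{equation}\label{double}
\int\|f\|^{2p}\,dw\le2^{mp}\Big(\int\|f\|^p\,dw\Big)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=(\xi_j)$ be independent copies of a rotation invariant random variable in the open unit disc such that
\begin{equation}\label{moments}
\binom{\nu+k-1}{k}\,\E|\xi_1|^{2k}\le1\qquad\text{for all }k\ge0.
\end{equation}
We claim that for all $p>0$,
\begin{equation}\label{general}
\big(\E\|f(\xi)\|^{\nu p}\big)^{1/\nu}\le\int\|f\|^p\,dw.
\end{equation}
Suppose first that $f$ has one variable. For $\delta>0$, let $h=\sum_kb_kw^k$ be an outer function with $|h|^2=\|f\|^p+\delta$ on $\T$. As $\log\|f\|$ is subharmonic, $\|f\|^p\le|h|^2$ in the disc. The $k$th coefficient of $h^\nu$ is a sum of $\binom{\nu+k-1}{k}$ products. Rotation invariance, the Cauchy--Schwarz inequality and \eqref{moments} give
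\[
\E|h(\xi_1)|^{2\nu}=\sum_k\Big|\sum_{k_1+\dots+k_\nu=k}b_{k_1}\cdots b_{k_\nu}\Big|^2\,\E|\xi_1|^{2k}\le\Big(\sum_k|b_k|^2\Big)^\nu.
\]
Since $\sum_k|b_k|^2=\int\|f\|^p\,dw+\delta$, letting $\delta\to0$ proves \eqref{general} in one variable. In several variables write $\xi=(\xi_1,\xi')$. The case just proved and Minkowski's integral inequality yield
\begin{align*}
\big(\E\|f(\xi)\|^{\nu p}\big)^{1/\nu}
&\le\Big(\E\Big(\int_\T\|f(w_1,\xi')\|^p\,dw_1\Big)^\nu\Big)^{1/\nu}\\
&\le\int_\T\big(\E\|f(w_1,\xi')\|^{\nu p}\big)^{1/\nu}\,dw_1,
\end{align*}
and the claim follows by induction.

To obtain \eqref{average}, take $p=1/\nu$ and $\xi=(w^{(1)}+\dots+w^{(\nu)})/(2\nu)$. We check \eqref{moments}. The $2k$th absolute moment of $2\nu\xi_1$ counts the pairs of $k$-tuples from $\{1,\dots,\nu\}$ that are rearrangements of each other, so it is at most $k!\,\nu^k$. For $k\le\nu$, the left side of \eqref{moments} is therefore at most
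\[
\frac{(2\nu)^k}{k!}\cdot\frac{k!}{(4\nu)^k}\le1.
\]
For $k>\nu$, use $|\xi_1|\le1/2$ and $\binom{\nu+k-1}{k}\le4^k$.

For \eqref{double} we may assume that $f$ is $m$-homogeneous, since passing to $w_0^mf(w/w_0)$ does not change the distribution of $\|f\|$. Now apply \eqref{general} with $\nu=2$ and $\xi=w/\sqrt2$. Condition \eqref{moments} reads $(k+1)2^{-k}\le1$.
\end{proof}

\begin{lemma}\label{product}
The constants $B_p$ have the following properties.
\begin{itemize}
\item[(1)] If $z=(z',z'')$ is split into two subfamilies, then $B_p(z)\le B_p(z')B_p(z'')$ for $0<p\le1$.
\item[(2)] If $z$ is a single number with $|z|<1$, then $B_{1/\nu}(z)\le K^\nu$ for some $K$ and all $\nu\in\N$.
\item[(3)] If $\lambda(z)\le1/(8e)$, then $B_{1/\nu}(z)\le2^\nu$ for all $\nu\in\N$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Write $f(u,w)=\sum_\beta f_\beta(u)w^\beta$. For $p\le1$, Minkowski's inequality is reversed on nonnegative functions. Hence
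\begin{align*}
M(f,z)&\le B_p(z')\sum_\beta|(z'')^\beta|\,\|f_\beta\|_p\\
&\le B_p(z')\Big(\int M\big(f(u,\cdot),z''\big)^p\,du\Big)^{1/p}\le B_p(z')B_p(z'')\|f\|_p.
\end{align*}

(2) Fix $|z|<r<1$. By subharmonicity, $\|f(\zeta)\|^p\le\frac{1+r}{1-r}\|f\|_p^p$ for $|\zeta|=r$. Cauchy's estimates then give
\[
B_{1/\nu}(z)\le\Big(1-\frac{|z|}r\Big)^{-1}\Big(\frac{1+r}{1-r}\Big)^\nu.
\]

(3) Put $y=2z$. We first bound $B_1(y)$ by the polarization argument of \cite{CDS}. Let $P$ be an $m$-homogeneous polynomial, $m\ge1$, and $A$ its symmetric $m$-linear map. Apply \eqref{lambda} in each of the $m$ arguments, then the polarization formula and rotation invariance, and finally \eqref{average}. This gives
\begin{align*}
M(P,y)&=\sum_{i_1,\dots,i_m}\|A(e_{i_1},\dots,e_{i_m})\|\,|y_{i_1}\cdots y_{i_m}|\\
&\le\lambda(y)^m\int\!\cdots\!\int\|A(w^{(1)},\dots,w^{(m)})\|\,dw^{(1)}\cdots dw^{(m)}\\
&\le\frac{\lambda(y)^m}{m!}\int\!\cdots\!\int\|P(w^{(1)}+\dots+w^{(m)})\|\,dw^{(1)}\cdots dw^{(m)}\\
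&\le\lambda(y)^m\frac{(2m)^m}{m!}\|P\|_{1/m}\le2^{-m}\|P\|_1.
\end{align*}
The $m$-homogeneous part of a polynomial $f$ is $\int_\T f(\zeta w)\zeta^{-m}\,d\zeta$, so its $L_1$-norm is at most $\|f\|_1$. Summing over $m\ge0$ we get $B_1(y)\le2$.

Now consider the polynomial
\[
g(w^{(1)},\dots,w^{(\nu)})=f\Big(\frac{w^{(1)}+\dots+w^{(\nu)}}{2\nu}\Big).
\]
Each monomial of $g$ comes from exactly one monomial of $f$, with a positive numerical factor. Thus $M(f,z)=M(g,(y,\dots,y))$. By (1) and \eqref{average},
\[
M(f,z)\le B_1(y)^\nu\|g\|_1\le2^\nu\|f\|_{1/\nu}.\qedhere
\]
\end{proof}

The third lemma is obvious if $z\in\ell_1$, or if $z\in\ell_{q'}$ and $X$ has cotype $q$, because then the tails of $z$ are small. These cases suffice for Theorems~\ref{main} and~\ref{local}. In general we use two theorems of Maurey and Pisier (see \cite[Chapters 12 and 14]{DJT}). If $\ct(X)=\infty$, then $X$ contains the spaces $\ell_\infty^N$ uniformly. If $\ct(X)<\infty$, then the averages $\int\|\sum_jx_jw_j\|\,dw$ and $\E\|\sum_jx_j\gamma_j\|$, with independent standard Gaussian variables $\gamma_j$, are equivalent up to constants depending only on $X$.

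\begin{lemma}\label{split}
Let $z\in\Lambda(X)$ and $\delta>0$. After removing finitely many entries, $z$ can be split into finitely many subfamilies $y$ with $\lambda(y)\le\delta$.
\end{lemma}

\begin{proof}
If $\ct(X)=\infty$, testing \eqref{lambda} on the copies of $\ell_\infty^N$ shows that $z\in\ell_1$, and we are done.

Let $\ct(X)<\infty$. Permutations and zero entries do not affect $\lambda$, and $z\in\ell_2$, so we may assume that $(|z_j|)$ is nonincreasing. Fix integers $0\le l<R$. Apply \eqref{lambda} to the sequence in which each $x_j$ is repeated $R$ times:
\begin{align*}
R\sum_{j\ge1}|z_{Rj+l}|\,\|x_j\|&\le\sum_{j\ge1}\sum_{i=1}^R|z_{R(j-1)+i}|\,\|x_j\|\\
&\le\lambda(z)\int\Big\|\sum_{j\ge1}x_j\sum_{i=1}^Rw_{R(j-1)+i}\Big\|\,dw\\
&\le c_X\lambda(z)\sqrt R\int\Big\|\sum_{j\ge1}x_jw_j\Big\|\,dw.
\end{align*}
In the last step we passed to Gaussian averages and back. Hence each of the $R$ sequences $(z_{Rj+l})_{j\ge1}$ has $\lambda\le c_X\lambda(z)/\sqrt R$, which is at most $\delta$ for large $R$.
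\end{proof}

\begin{proof}[Proof of Proposition~\ref{tool}]
Use Lemma~\ref{split} with $\delta=1/(8e)$. Apply Lemma~\ref{product}(2) to the removed entries and Lemma~\ref{product}(3) to the subfamilies. Then Lemma~\ref{product}(1) gives \eqref{growth}.

For \eqref{ball}, assume $f\ne0$ and put $Z(w)=\|f(w)\|^{1/\nu}$. By the Paley--Zygmund inequality and \eqref{double},
\[
\Pb(Z\ge\theta\,\E Z)\ge(1-\theta)^2\frac{(\E Z)^2}{\E Z^2}\ge(1-\theta)^2\,2^{-m/\nu}.
\]
It remains to note that $(\E Z)^\nu=\|f\|_{1/\nu}\ge K^{-\nu}M(f,z)$.
\end{proof}

To make the probability in \eqref{ball} close to $1$ we must accept a loss that is exponential in the degree. This is harmless for the variables belonging to large primes, since an integer $n\le N$ has few large prime factors. The small primes are handled by a second proposition, which is where the interval $[0,T]$ enters. For $u\in\T^k$ we write $u\pp^{-it}=(u_j\pp_j^{-it})_{j\le k}$, and similarly for other groups of variables.

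\begin{proposition}\label{flow}
Given $k\in\N$ and $\delta,\eta>0$, there is $T>0$ with the following property. If $g$ is a polynomial in $k$ variables of degree at most $d$, with coefficients in any Banach space, then
\[
\max_{0\le t\le T}\|g(u\pp^{-it})\|\ge e^{-\delta d}\max_{\T^k}\|g\|
\]
for all $u\in\T^k$ outside a set of measure at most $\eta$.
\end{proposition}

\begin{proof}
Put $r=e^{-\delta\eta/2}$, let $P_r$ be the Poisson kernel on $\T$ for the point $r$, and define
\[
\varphi(u)=\int_\T P_r(u_0)\prod_{j=1}^kP_r(u_0u_j)\,du_0,\qquad u\in\T^k.
\]
This function is continuous and positive, with integral $1$. The numbers $\log\pp_j$ are linearly independent over $\mathbb Q$. Approximating $\varphi$ by trigonometric polynomials, we therefore find $T$ such that
\begin{equation}\label{kronecker}
\frac1T\int_0^T\varphi(u\pp^{-it})\,dt\ge\frac12\qquad\text{for all }u\in\T^k.
\end{equation}

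We may assume that $g$ is not constant. After a rotation and a normalization, $\max_{\T^k}\|g\|=\|g(1,\dots,1)\|=1$, so that $v=-\log\|g\|\ge0$ on $\T^k$. The polynomial $G(u_0,u)=u_0^dg(u/u_0)$ satisfies $\|G(r,\dots,r)\|=r^d$. Since $\log\|G\|$ is subharmonic in each variable,
\[
d\log r\le\int_{\T^{k+1}}\log\|G(u_0,u)\|\prod_{j=0}^kP_r(u_j)\,du_0\,du=-\int_{\T^k}v\varphi\,du.
\]
By \eqref{kronecker} and rotation invariance,
\begin{align*}
\int_{\T^k}\min_{0\le t\le T}v(u\pp^{-it})\,du
&\le\frac2T\int_0^T\!\int_{\T^k}(v\varphi)(u\pp^{-it})\,du\,dt\\
&=2\int_{\T^k}v\varphi\,du\le\delta\eta d.
\end{align*}
Markov's inequality shows that the minimum exceeds $\delta d$ on a set of measure at most $\eta$.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

We begin with the local inequality.

\begin{proof}[Proof of Theorem~\ref{local}]
Put $z=(\pp_j^{-\sigma})_j\in B_{c_0}$. If $\ct(X)=\infty$, then $z\in\ell_1$. Otherwise $z\in\ell_{q'}$ for some $q>\ct(X)$. In both cases $z\in\Lambda(X)$, and we take $K$ from Proposition~\ref{tool}. Choose $0<\theta<1$ and $R\in\N$, and then $k\in\N$, such that
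\[
(1-\theta)^2\,2^{-1/R}\ge1-\frac\eta2,\qquad (K/\theta)^R\le\pp_{k+1}^{\varepsilon/2}.
\]
Let $T$ be given by Proposition~\ref{flow} for $k$, $\delta=\frac\varepsilon2\log2$ and $\eta/2$. Put $C=\prod_{j\le k}(1-\pp_j^{-\sigma})^{-1}$, and split $z=(z',z'')$ after the $k$th entry.

Let $D\ne0$, and write the polynomial corresponding to $D$ as
\[
f(u,w)=\sum_\beta f_\beta(u)w^\beta,
\]
where $u$ stands for the first $k$ variables and $w$ for the others. Its degree $d$ in $u$ and its degree $m$ in $w$ satisfy $2^d\le N$ and $\pp_{k+1}^m\le N$. Define a polynomial with coefficients in $\ell_1(X)$ by
\[
g(u)=\big(f_\beta(u)(z'')^\beta\big)_\beta,\qquad\text{so that}\qquad\|g(u)\|=M\big(f(u,\cdot),z''\big).
\]
Each coefficient of $g$ has norm at most $\|g\|_\infty=\max_{\T^k}\|g\|$. Hence
\begin{equation}\label{head}
\sum_{n\le N}\frac{\|a_n\|}{n^\sigma}=M(g,z')\le C\|g\|_\infty.
\end{equation}
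By Proposition~\ref{flow}, for all $u$ in a set of measure at least $1-\eta/2$ there is $t\in[0,T]$ with
\[
\|g(u\pp^{-it})\|\ge2^{-\varepsilon d/2}\|g\|_\infty\ge N^{-\varepsilon/2}\|g\|_\infty.
\]
Fix such $u$ and $t$, and apply \eqref{ball} with $\nu=Rm$ to $f(u\pp^{-it},\cdot)$. By rotation invariance in $w$,
\[
\|f(u\pp^{-it},w\pp^{-it})\|\ge(\theta/K)^{Rm}\|g(u\pp^{-it})\|\ge N^{-\varepsilon}\|g\|_\infty
\]
for all $w$ in a set of measure at least $1-\eta/2$. (If $m=0$, this holds trivially for all $w$.) The left side equals $\|D^\chi(it)\|$ for $\chi=(u,w)$. So by \eqref{head}, inequality \eqref{localineq} holds for these $\chi$.

The set of all $\chi$ satisfying \eqref{localineq} is closed. By Fubini's theorem its measure is at least $(1-\eta/2)^2\ge1-\eta$.
\end{proof}

For the main theorem we cannot work with partial sums, since the continued series need not converge. We use Taylor coefficients instead. They are controlled by the values of the continuation on a compact set, and they multiply the $a_n$ by nonnegative weights.

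\begin{proof}[Proof of Theorem~\ref{main}]
We start with the upper estimate. By translation, it suffices to consider a somewhere convergent $D$ such that $D^\chi$ has a holomorphic extension $F_\chi$ to $[\re>0]$ for all $\chi$ in a set $\Omega$ that is not null. Let $\eta>0$ be smaller than the outer measure of $\Omega$, and choose $L>0$ with
\[
b:=\sum_n\|a_n\|\,n^{1-L/2}<\infty.
\]
Fix $\sigma>1-1/\ct(X)$ and $\varepsilon>0$, and take $C,T$ from Theorem~\ref{local}.

For integers $k\ge0$ put
\[
\pi_k(n)=\frac{(L\log n)^k}{k!}\,n^{-L},\qquad D_k=\sum_{n\le2^k}a_n\pi_k(n)n^{-s}.
\]
From $x^k/k!\le2^ke^{x/2}$ for $x\ge0$ we get $\pi_k(n)\le2^kn^{-L/2}$, and therefore
\begin{equation}\label{tail}
\sum_{n>2^k}\|a_n\|\,\pi_k(n)\le b.
\end{equation}
For $\chi\in\Omega$, termwise differentiation gives
\[
\sum_na_n\chi(n)\pi_k(n)n^{-it}=\frac{(-L)^k}{k!}F_\chi^{(k)}(L+it).
\]
The closed discs with radius $Le^{-\varepsilon}$ and centres $L+it$, $0\le t\le T$, form a compact subset of $[\re>0]$, on which $F_\chi$ is bounded. Cauchy's estimates and \eqref{tail} show that $\chi$ belongs to one of the sets
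\[
\Omega_j=\Big\{\chi\in\T^\infty\ \Big|\ \max_{0\le t\le T}\|D_k^\chi(it)\|\le je^{\varepsilon k}\text{ for all }k\ge0\Big\},\qquad j\in\N.
\]
These sets are closed and increasing, and they cover $\Omega$. So $\Pb(\Omega_j)>\eta$ for some $j$, which we fix.

For each $k$, the set $\Omega_j$ meets the set of $\chi$ for which $D_k$ satisfies \eqref{localineq} with $N=2^k$. Using \eqref{tail} again, we obtain
\[
\sum_n\frac{\|a_n\|\,\pi_k(n)}{n^\sigma}\le C2^{\varepsilon k}je^{\varepsilon k}+b\le(Cj+b)e^{2\varepsilon k}\qquad\text{for all }k\ge0.
\]
Multiply by $e^{-3\varepsilon k}$ and sum over $k$. Since
\[
\sum_{k\ge0}e^{-3\varepsilon k}\pi_k(n)=n^{-L(1-e^{-3\varepsilon})}\ge n^{-3\varepsilon L},
\]
it follows that $\sigma_a(D)\le\sigma+3\varepsilon L$. As $L$ depends neither on $\sigma$ nor on $\varepsilon$, we conclude that $\sigma_a(D)\le1-1/\ct(X)$.

The lower estimate follows from \eqref{known} and \eqref{helson}, and it remains to recall the proof of the latter. Write $D\in\mathcal H_1(X)$ as $\sum_kQ_k$, with Dirichlet polynomials $Q_k$ such that $\sum_k\|Q_k\|_{\mathcal H_1(X)}<\infty$. By Fubini's theorem,
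\[
\sum_k\int_{\mathbb R}\|Q_k^\chi(it)\|\frac{dt}{1+t^2}<\infty
\]
for almost every $\chi$. For such $\chi$, Poisson's formula shows that $\sum_kQ_k^\chi$ converges locally uniformly on $[\re>0]$. The sum agrees with $D^\chi$ on $[\re>1]$, because the $\mathcal H_1(X)$-norm dominates every coefficient.
\end{proof}

For power series we use \eqref{ball} in the opposite regime, where the probability is small and the exponential loss is negligible.

\begin{proof}[Proof of Theorem~\ref{monomial}]
Let $z\in\Lambda(X)\cap B_{c_0}$ and $f\in H_0(\T^\infty,X)$. Choose $0<r<1$ such that $y=z/r^3\in B_{c_0}$. Let $K$ be the constant of Proposition~\ref{tool} for $y$, and choose $R\in\N$ with $(2K)^{1/R}\le1/r$. There is $a>0$ such that
\[
\Pb\big(r^m\|f_{m,N}\|>a\big)<2^{-R-2}\qquad\text{for all }m,N.
\]
For $m\ge1$, apply \eqref{ball} to $f_{m,N}$ and $y$, with $\theta=1/2$ and $\nu=\lceil m/R\rceil$. The event in \eqref{ball} has probability at least $2^{-R-2}$, so it contains a point at which $\|f_{m,N}\|\le ar^{-m}$. Consequently
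\[
M(f_{m,N},z)=r^{3m}M(f_{m,N},y)\le r^{3m}(2K)^{1+m/R}ar^{-m}\le2Kar^m.
\]
Letting $N\to\infty$ and summing over $m$ shows that the series $f$ converges absolutely at $z$.

Conversely, for $f\in H_1(\T^\infty,X)$ the polynomial $f_{m,N}$ is obtained by integrating out the remaining variables and taking a homogeneous part. Thus $\|f_{m,N}\|_1\le\|f\|_1$, and $f\in H_0(\T^\infty,X)$. If $z\in\mon H_0(\T^\infty,X)$, the closed graph theorem therefore gives a constant $c$ with $M(f,z)\le c\|f\|_1$ for all polynomials $f$. For linear $f$ this says that $\lambda(z)\le c$.
\end{proof}

\begin{remark}\label{nevanlinna}
Theorem~\ref{monomial} applies to power series of Nevanlinna type (see \cite{GNZ} for the scalar Nevanlinna class in infinitely many variables). Suppose that the restriction $f_N$ of $f$ to the first $N$ variables converges on the open unit polydisc for each $N$, and that
\[
\sup_N\ \sup_{0<\rho<1}\int\log^+\|f_N(\rho w)\|\,dw<\infty.
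\]
Given $0<r<1$, put $\rho=\sqrt r$ and $h_N(w)=\int_\T\log^+\|f_N(\rho\zeta w)\|\,d\zeta$. Subharmonicity and Cauchy's estimates give
\[
r^m\|f_{m,N}(w)\|\le\exp\Big(\frac{1+\rho}{1-\rho}\,h_N(w)\Big).
\]
The functions $h_N$ are bounded in $L_1$, so $f\in H_0(\T^\infty,X)$. In particular, the range $0<p<1$ is covered.
\end{remark}

\begin{remark}\label{examples}
We finish with the example from the introduction and with the limits of the hypotheses.

(1) Let $D=\sum_na_nn^{-s}=\exp\zeta(s+1/2)$, so that $\sigma_a(D)=1/2$. Since $\zeta(s+1/2+\varepsilon)\in\mathcal H_2$ for every $\varepsilon>0$, and twisting by $\chi$ commutes with the exponential, \eqref{helson} gives $\sigma_0(D)\le0$. Equality follows from Theorem~\ref{main}. For $n=\pp_1\cdots\pp_m$ we have
\[
a_n=n^{-1/2}\sum_{k\ge1}\frac{k^m}{k!}\ge n^{1/2-o(1)},
\]
as one sees from the term $k=\lfloor m/\log m\rfloor$ and from $\log n\sim m\log m$. So for $\sigma<1/2$ the translate $\sum_na_nn^{-\sigma}n^{-s}$ has unbounded coefficients and is not in $\mathcal H_1$. Applying \eqref{known} to translates of $D$ therefore gives nothing better than $\sigma_a(D)\le1$.

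(2) In Theorem~\ref{main} a null set of characters is not enough, because $\sum_n(-1)^nn^{-s}$ and its vertical translates extend to entire functions. Meromorphic continuation is not enough either, because every vertical limit of $(1-2^{-s})^{-1}$ is meromorphic in the plane. Both series have a finite abscissa of absolute convergence.

(3) In Theorem~\ref{local} one cannot take $T=0$ when $\eta$ is small. Indeed, for $D=(1+2^{-s})^m$ and $N=2^m$ the left side of \eqref{localineq} is at least $1$, while $N^\varepsilon|D^\chi(0)|\to0$ whenever $|1+\chi(2)|<2^{-\varepsilon}$. Nor can one take $\eta=0$ when $\sigma+\varepsilon<1$, since \eqref{localineq} would then hold for every $\chi$ by continuity. For $D=(k^{-s}-(k+1)^{-s})^m$, $N=(k+1)^m$ and $\chi=1$, the left side is at least $k^{-\sigma m}$ and the maximum is at most $(T/k)^m$. This contradicts \eqref{localineq} if $k$ is large and $m\to\infty$.
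\end{remark}

\end{document}
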